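\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,mathtools,booktabs}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\defas}{\coloneqq}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CLS}{\ensuremath{\mathsf{CLS}}}
\newcommand{\PLS}{\ensuremath{\mathsf{PLS}}}
\DeclareMathOperator{\diag}{diag}

\title{A complexity threshold for divisible public goods games\\ on undirected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the computation of exact equilibria in the standard model of a
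divisible public good on an undirected, unweighted graph. Each player reduces
their production at a rate $\delta$ as that of their neighbors grows, and stops
once the latter reaches an integral threshold, given in unary. An equilibrium
always exists, and we show that the complexity of finding one changes at
$\delta = 1/2$. For every fixed finite set of rates that are at least $1/2$, a
stable equilibrium can be computed in polynomial time. For every rational
$\delta < 1/2$, finding an equilibrium is \CLS-complete and finding a stable one
is \PLS-complete, already when the only rates are $\delta$ and one fixed rate
above $1/2$. The second rate is not needed for $\delta \le 0.495$. For
$\delta \le 0.3$, both problems remain complete when all players are identical,
so that an instance is nothing but a graph.
\end{abstract}

\section{Introduction}

Many public goods are local, and most of them come in amounts. A firm decides how
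much to spend on research that spills over to its partners, and a household
decides how much to heat a flat that shares its walls with others. What a
neighbor provides is then useful, but typically less so than what one provides
oneself. Bramoull\'e and Kranton~\cite{BK07} introduced a model of such goods on
graphs, and Bramoull\'e, Kranton, and D'Amours~\cite{BKD14} developed the version
with imperfect substitution that has become standard. In its basic form, the best
response of a vertex $v$ is to produce
\begin{equation}\label{eq:standard}
    x_v = \max\Bigl\{0,\; 1 - \delta \sum_{u \in N(v)} x_u\Bigr\},
\end{equation}
where the \emph{rate} $\delta > 0$ measures how well the production of a neighbor
replaces one's own.

This game has a potential and therefore a pure Nash equilibrium. One is easy to
find at both ends of the scale: for $\delta \ge 1$, any maximal independent set
supports an equilibrium, and if $\delta$ is small in relation to the least
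eigenvalue of the graph, then the equilibrium solves a convex program. For a
fixed $\delta \in (0,1)$ and an arbitrary graph, neither approach applies, and
the general method of~\cite{BKD14} inspects all subsets of the players. For a
binary good, Klimm and Stahlberg~\cite{KS23} showed that games with decreasing
best responses are solvable in polynomial time on unweighted graphs and become
\PLS-complete once edges carry large weights. One might thus expect that large
weights are the only obstacle, and that public goods with decreasing best
responses are always tractable on unweighted undirected graphs. We show that for
divisible goods, this depends on the rate.

\subsection{Our results}

We let every player have an individual integral threshold, given in unary, and an
individual rate from a fixed finite set. The game~\eqref{eq:standard} is the
\emph{homogeneous} case. Besides arbitrary equilibria, we consider \emph{stable}
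ones, which satisfy the eigenvalue criterion of~\cite{BKD14}.

If all rates are at least $1/2$, we compute a stable equilibrium in polynomial
time on every graph. The reason is that the active players of a stable profile
induce a graph with least eigenvalue above $-2$. Such graphs come from root
systems, and this keeps all denominators small.

The constant $1/2$ is optimal. For every rational $\delta < 1/2$, games with rate
$\delta$ and one further rate $\delta' > 1/2$ can simulate an arbitrary symmetric
matrix with exponential precision. Finding an equilibrium is then complete for
$\CLS = \mathsf{PPAD} \cap \PLS$~\cite{FGHS23}, and finding a stable one is
\PLS-complete. The rate $\delta$ alone suffices whenever
\[
    \delta < \delta^* \defas \bigl(\rho^{1/2} + \rho^{-1/2}\bigr)^{-1} \approx 0.4951,
\]
where $\rho$ is the real root of $\rho^3 = \rho + 1$. For $\delta \le 3/10$, we
prove both completeness results for the homogeneous game~\eqref{eq:standard},
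whose instances contain no numbers at all.

Table~\ref{tab:results} summarizes these results. We do not settle a single rate
in $(\delta^*, 1/2)$, or the homogeneous game with a rate in $(3/10, 1/2)$. The
hardness results concern exact equilibria: best responses bring every player
within $\varepsilon$ of their best response in time polynomial in the input size
and $1/\varepsilon$.

\begin{table}
    \centering
    \begin{tabular}{l l c c c}
        \toprule
        Rates & Thresholds & Equilibrium & Stable equilibrium & Reference \\
        \midrule
        all at least $1/2$ & unary & polynomial & polynomial & Thm.~\ref{thm:easy} \\
        \midrule
        $\delta < 1/2$ and $\delta'$ & unary & \CLS-complete & \PLS-complete & Thm.~\ref{thm:hard} \\
        $\delta < \delta^*$ only & unary & \CLS-complete & \PLS-complete & Thm.~\ref{thm:hard} \\
        $\delta \le 3/10$ only & all one & \CLS-complete & \PLS-complete & Thm.~\ref{thm:homogeneous} \\
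        \bottomrule
    \end{tabular}
    \caption{Complexity of finding exact equilibria on unweighted undirected
    graphs. All rates are fixed rationals, and $\delta' \in (1/2,1)$ is chosen
    depending on $\delta$.}
    \label{tab:results}
\end{table}

\subsection{Related work}

Bramoull\'e, Kranton, and D'Amours~\cite{BKD14} identify the equilibria
of~\eqref{eq:standard} with the Karush--Kuhn--Tucker (KKT) points of a quadratic
potential and relate uniqueness and stability to least eigenvalues. Chadha and
Kulkarni~\cite{CK22} study equilibria that are supported on disjoint cliques when
$\delta$ is close to one. Misiak and Dziubi\'nski~\cite{MD26} show that stable
equilibria have this form whenever $\delta$ exceeds the inverse of the golden
ratio, and they describe phenomena that slow down best-response dynamics. We know
of no earlier polynomial-time algorithm or hardness result for finding an
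equilibrium of~\eqref{eq:standard} on general graphs at a fixed
$\delta \in (0,1)$.

Work on computational complexity has concentrated on other variants.
Papadimitriou and Peng~\cite{PP23} prove $\mathsf{NP}$- and
$\mathsf{PPAD}$-hardness results for directed graphs. For binary goods on
undirected graphs, Gilboa and Nisan~\cite{GN22}, Klimm and
Stahlberg~\cite{KS23}, and Gilboa~\cite{G23} classify the finite best-response
patterns. There, hardness comes from non-monotone responses or from edge weights.
Our games have neither.

Fearnley et al.~\cite{FGHS24} show that finding a KKT point of a quadratic
program over a box is \CLS-complete. Ghosh and Hollender~\cite{GH24} transfer
this to the simplex, and we reduce from their problem. Deligkas, Fasoulakis, and
Ioannidis~\cite{DFI26} recently proved that the box version stays \CLS-complete
with unary coefficients. This is the closest earlier hardness result. We do not
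use it, as a game prescribes the diagonal of the matrix and allows only zeros and
ones elsewhere. Kontogiannis, Panageas, and Pollatos~\cite{KPP26} obtain
\PLS-hardness for second-order stationary points of quadratic programs from local
max-cut. The second half of Lemma~\ref{lem:source} is a variant of that fact.

Our tools come from spectral graph theory. The algorithm rests on the
classification theorem of Cameron, Goethals, Seidel, and Shult~\cite{CGSS76}.
Jiang and Polyanskii~\cite{JP21} prove that a number $-\lambda < -2$ is a limit
point of least eigenvalues of graphs if and only if $\lambda \ge 1/\delta^*$. The
constant $\delta^*$ is taken from this result, and the greedy constructions in
Section~\ref{sec:tune} are quantitative variants of their construction and of
Shearer's caterpillars~\cite{S89}. Line graphs of trees with bounded branches,
which appear in Lemma~\ref{lem:denominator}, also play a role in~\cite{JP21}.

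\section{Preliminaries}

We write $[n] \defas \{1, \dots, n\}$, $e_v$ for a unit vector, $\one$ for the
all-ones vector, $\one_U$ for the indicator vector of a set $U$, and $J$ for the
all-ones matrix. For a symmetric matrix $M$, we denote by $M_S$ the principal
submatrix on $S$, and $M \succ 0$ means that $M$ is positive definite. The norm
$\|M\|$ is the largest absolute row sum, which bounds the spectral norm. All
graphs are simple and undirected.

\subsection{Games, potentials, and stability}

\begin{definition}[Divisible public goods game]
A game is a graph $G = (V,E)$ with a rational \emph{rate} $\delta_v > 0$ and an
integral \emph{threshold} $k_v \ge 1$ for every $v \in V$. A \emph{profile} is a
vector $x \in \R^V_{\ge 0}$, and $v$ is \emph{active} in $x$ if $x_v > 0$. The
profile is a \emph{pure Nash equilibrium} (PNE) if
\[
    x_v = \delta_v \max\Bigl\{0,\; k_v - \sum_{u \in N(v)} x_u\Bigr\}
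    \qquad \text{for all } v \in V.
\]
The game is \emph{homogeneous with rate $\delta$} if $\delta_v = \delta$ and
$k_v = 1$ for all $v \in V$.
\end{definition}

Dividing all strategies of a homogeneous game by $\delta$
gives~\eqref{eq:standard}. The \emph{matrix} of a graph with rates is
$M \defas \diag(1/\delta_v) + A$, where $A$ is the adjacency matrix. A profile
$x$ is a PNE if and only if $Mx \ge k$ with equality at all active vertices.
Equivalently,
\begin{equation}\label{eq:vi}
    (x' - x)^\top (Mx - k) \ge 0 \qquad \text{for all profiles } x'.
\end{equation}
These are the KKT conditions for minimizing the \emph{potential}
$f(x) \defas \frac12 x^\top M x - k^\top x$ over all profiles.

\begin{definition}[Stable equilibrium]
A PNE with active set $S$ is \emph{stable} if $M_S \succ 0$.
\end{definition}

For a common rate $\delta$, this says that the least eigenvalue of $G[S]$ exceeds
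$-1/\delta$. By~\cite{BKD14}, the condition characterizes asymptotic stability
provided that $(Mx)_v > k_v$ for all inactive~$v$.\footnote{The proviso always
holds in a homogeneous game with $1/\delta = p/q$ in lowest terms and $q > 1$.
There $x_S = q(pI + qA_S)^{-1}\one$, and $\det(pI + qA_S)$ is coprime to $q$, so
no sum of entries of $x$ equals one.}

\subsection{Elimination of vertices}

Let $V$ be partitioned into $T$ and $Y$ with $M_Y \succ 0$. \emph{Eliminating}
$Y$ means passing to the Schur complement
$\Sigma \defas M_T - M_{TY} M_Y^{-1} M_{YT}$. This may be done in stages, and
$M \succ 0$ if and only if $\Sigma \succ 0$. The \emph{extension} of
$z \in \R^T$ is $\hat z \defas (z, -M_Y^{-1} M_{YT} z) \in \R^V$. It satisfies
$M \hat z = (\Sigma z, 0)$. Hence, for $x \in \R^V$ with $z \defas x_T$ and
\emph{residual} $w \defas x - \hat z$, and for any $z' \in \R^T$,
\begin{equation}\label{eq:schur}
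    x^\top M x = z^\top \Sigma z + w^\top M w
    \qquad \text{and} \qquad
    (\hat z' - x)^\top M x = (z' - z)^\top \Sigma z - w^\top M w.
\end{equation}
As $w$ is supported on $Y$, we have $w^\top M w > 0$ unless $w = 0$.

\subsection{Encoding}

A finite set of rational rates is fixed as part of the problem, and all constants
may depend on it. The input consists of the graph, a rate from this set for every
vertex, and the thresholds in unary. The output is an exact rational PNE. In all
auxiliary problems, numbers and accuracies are encoded in binary.

\section{Computation of equilibria for high rates}

We call a profile $x$ with active set $S$ \emph{basic} if $M_S \succ 0$ and
$x_S = M_S^{-1} k_S$. The zero profile is basic, and the stable PNE are exactly
the basic profiles with $Mx \ge k$. Our algorithm is a local search on basic
profiles. Its first ingredient works for all rates.

\begin{lemma}\label{lem:round}
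Given a rational profile $x$, a basic profile $x'$ with $f(x') \le f(x)$ can be
computed in polynomial time.
\end{lemma}

\begin{proof}
Let $S$ be the active set of $x$. If $M_S \succ 0$, let $z$ be the minimizer of
$f$ among all vectors supported on $S$, so that $z_S = M_S^{-1} k_S$. If $z_S$ is
positive, return $z$. Otherwise, move from $x$ towards $z$ until an active
coordinate vanishes. By convexity, $f$ does not increase.

If $M_S \not\succ 0$, compute from $M_S$ an integral vector $d \ne 0$ supported
on $S$ with $d^\top M d \le 0$. Choose its sign such that
$d^\top (Mx - k) \le 0$. Then $f$ does not increase in direction $d$. Since $M$
is nonnegative with a positive diagonal, $d$ has a negative entry, and we again
move until an active coordinate vanishes.

Each move shrinks $S$, so repeating this ends after at most $|V|$ moves. If
coordinate $j$ vanishes, the new profile is $(x_j z - z_j x)/(x_j - z_j)$ or
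$x - (x_j/d_j) d$. Both updates act linearly on the numerators and the common
denominator of $x$, with integral coefficients whose length is polynomial in the
size of the game. All numbers thus keep polynomial length.
\end{proof}

The second ingredient is where the value $1/2$ enters. A \emph{denominator} of a
rational matrix is a positive integer whose product with the matrix is integral.

\begin{lemma}\label{lem:denominator}
Let all rates be at least $1/2$. There is a constant $\gamma$ such that for every
connected graph on $h$ vertices with matrix $M \succ 0$, the inverse $M^{-1}$ has
a denominator of at most $(h+1)^\gamma$.
\end{lemma}

\begin{proof}
There are finitely many cases with $h \le 8$, so let $h > 8$. Write $M = B - C$
with $B \defas 2I + A$ and $C \defas \diag(c_v)$, where
$c_v \defas 2 - 1/\delta_v \ge 0$. Then $B \succ 0$. By~\cite{CGSS76}, if a graph
is connected and $2I + A$ is positive semidefinite, then $2I + A$ is the Gram
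matrix of vectors from the root system $E_8 \subset \R^8$ or of vectors of the
form $\pm e_i \pm e_j$ with $i \ne j$. As $B$ has rank $h > 8$, the latter
applies. Thus $B = N^\top N$, where $N$ has $m$ nonzero rows and every column has
exactly two nonzero entries, each $\pm 1$. We view the rows as the nodes and the
columns as the edges of a multigraph. It is connected, and $h \le m$ as the
columns are independent. Hence it is a tree, or a tree with one additional edge.

Consider first a tree. Root it at a centroid, so that for every edge $v$ the set
$L_v$ of nodes below $v$ has size $\ell_v \le m/2$. Changing the signs of rows
and columns of $N$ affects neither definiteness nor denominators. We may thus
assume that every column has the entry $1$ at the child and $-1$ at the parent.
The matrix $P$ with rows $\one_{L_v}^\top$ then satisfies $PN = I$. As the
columns of $N$ span $\one^\perp$, we have $N B^{-1} N^\top = I - J/m$. It follows
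that $B^{-1} = P(I - J/m)P^\top$, that is,
\[
    (B^{-1})_{uv} = |L_u \cap L_v| - \ell_u \ell_v / m.
\]
In particular, $m$ is a denominator of $B^{-1}$. Let
$F \defas \{v \mid c_v > 0\}$. If $F$ is empty, we are done. Otherwise, let $E$
consist of the columns $e_v$ with $v \in F$, and let
$W \defas C_F^{-1} - (B^{-1})_F$. Both $M$ and $W$ are Schur complements of
$\bigl(\begin{smallmatrix} B & E \\ E^\top & C_F^{-1} \end{smallmatrix}\bigr)$.
Therefore $W \succ 0$, and the Woodbury identity gives
\[
    M^{-1} = B^{-1} + B^{-1} E\, W^{-1} E^\top B^{-1}.
\]
It remains to find a small denominator of $W^{-1}$.

For $v \in F$, the inequality $W_{vv} > 0$ yields
$1/c_v > \ell_v (1 - \ell_v/m) \ge \ell_v/2$, so $\ell_v = O(1)$. Write
$W = W_0 + \ell_F \ell_F^\top / m$. Any two of the sets $L_v$ are nested or
disjoint, so $W_0$ is block diagonal, with one block for each maximal set $L_v$
with $v \in F$. These blocks come from a fixed finite list. Hence $W_0$ has
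$O(1)$ distinct eigenvalues, and by interlacing so does its rank-one update $W$.
Let $q$ be a constant such that all $q/c_v$ with $v \in F$ and all $q/\delta_v$
are integral. Then $qmW$ is a positive definite integral matrix with $O(1)$
distinct eigenvalues, each of size $O(m)$. Its minimal polynomial has integral
coefficients and simple roots, so its constant term is a nonzero integer of
absolute value $m^{O(1)}$. This absolute value is a denominator of $(qmW)^{-1}$,
and thus of $W^{-1}$.

Finally, let there be an additional edge $v$. Let $M_0$ be $M$ without row and
column $v$, and let $a$ be column $v$ without its diagonal entry. By the above,
$M_0^{-1}$ has a denominator $D = m^{O(1)}$. With
$\sigma \defas 1/\delta_v - a^\top M_0^{-1} a \in (0,2]$ and
$u \defas (-M_0^{-1} a, 1)$, we have
$M^{-1} = \diag(M_0^{-1}, 0) + u u^\top / \sigma$. As $qD\sigma$ is an integer,
$D^2 \cdot qD\sigma \le 2qD^3$ is a denominator of $M^{-1}$.
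\end{proof}

A vertex that is adjacent to many active components may still miss its threshold
by an exponentially small amount. Such a vertex, however, is the center of a
large induced star, along which the potential is concave. This gives the main
theorem of this section:

\begin{theorem}\label{thm:easy}
For every fixed finite set of rational rates that are at least $1/2$, a stable
PNE can be computed in polynomial time.
\end{theorem}

\begin{proof}
Let $D \defas (|V|+1)^\gamma$, and let $x$ be a basic profile with active set $S$
that is not a PNE. Then some inactive vertex $v$ has
$\nu \defas k_v - \sum_{u \in N(v)} x_u > 0$. By Lemma~\ref{lem:denominator}, the
entries of $x$ on any one component of $G[S]$ have a common denominator of at
most $D$.

If $v$ has neighbors in at most four components of $G[S]$, then $\nu \ge D^{-4}$.
Setting $x_v \defas \delta_v \nu$ lowers $f$ by $\delta_v \nu^2/2 \ge D^{-8}/4$.
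Otherwise, $v$ has five pairwise non-adjacent active neighbors
$u_1, \dots, u_5$. For $d \defas 2e_v - \sum_{j} e_{u_j}$, we have
\[
    d^\top (Mx - k) = -2\nu < 0
    \qquad \text{and} \qquad
    d^\top M d \le 4 \cdot 2 + 5 \cdot 2 - 20 = -2.
\]
Since $x_{u_j} \ge 1/D$, the vector $x + d/D$ is a profile, and its potential is
at most $f(x) - D^{-2}$.

In both cases, Lemma~\ref{lem:round} leads to a basic profile whose potential is
smaller by at least $D^{-8}/4$. We start from $x = 0$. Every profile satisfies
$f(x) \ge -\sum_v \delta_v k_v^2/2$, so we reach a stable PNE after at most
$2D^8 \sum_v \delta_v k_v^2$ iterations.
\end{proof}

\section{Simulation of matrices for low rates}\label{sec:simulation}

Throughout this section, we fix a rational rate $\delta < 1/2$. Let
$\lambda \defas 1/\delta$, $\lambda^* \defas 1/\delta^*$, and
$r \defas \lambda - 2 > 0$, and let $\beta \in (0,1)$ satisfy
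$\beta + 1/\beta = \lambda$. All vertices have rate $\delta$, with one exception:
if $\delta \ge \delta^*$, then Lemma~\ref{lem:tune-small} also uses the rate
\begin{equation}\label{eq:second-rate}
    \delta' \defas \frac12 \Bigl(\lambda - \frac{1}{\lambda - 1}\Bigr) \in \Bigl(\frac12, 1\Bigr).
\end{equation}
Our goal is a graph whose matrix turns into a tiny multiple of a given matrix when
most vertices are eliminated. We first build gadgets that adjust a diagonal entry
with exponential precision. We then use diagonal entries to control the
off-diagonal ones.

\begin{definition}[Gadget]
A \emph{gadget} is a graph $H$ with matrix $M_H \succ 0$ together with a set $U$
of vertices, called \emph{ports}. Its \emph{response} is
$y \defas M_H^{-1} \one_U$, its \emph{weight} is $\one_U^\top y$, and its
\emph{gain} is $\|y\|_\infty$. We \emph{attach} it to an outside vertex $v$ by
joining $v$ to all ports.
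\end{definition}

Eliminating an attached gadget lowers the diagonal entry of $v$ by the weight and
changes no other entry. An extension with value $z_v$ at $v$ has the values
$-z_v y$ on the gadget. The empty gadget has weight and gain zero, and a single
port has weight and gain equal to its rate.

\subsection{The \texttt{SUM} and \texttt{CLIQUE} gadgets}

The \texttt{SUM} of some gadgets is their disjoint union, with all ports kept.
Its weight is the sum of their weights, and its gain is the largest of their
gains. The \texttt{CLIQUE} over a list of gadgets, called its \emph{parts},
attaches each part to its own new \emph{root} and joins all roots to each other.
The roots are the new ports. For a gadget of weight $\omega \ne \lambda - 1$, we
call $1/(\lambda - 1 - \omega)$ its \emph{admittance}.

\begin{lemma}\label{lem:clique}
The \texttt{CLIQUE} is a gadget in each of the following cases.
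\begin{enumerate}
    \item There is one part, of weight $\omega < \lambda$. Then the new weight
    and the response at the root both equal
    $\varphi(\omega) \defas 1/(\lambda - \omega)$.
    \item The parts have admittances $a_j$ with sum $s$, and either all $a_j$ are
    positive, or exactly one is negative and $s < -1$. Then the new weight is
    $s/(1+s)$, and the response at root $j$ is $a_j/(1+s)$.
\end{enumerate}
On each part, the old response is multiplied by minus the response at its root.
\end{lemma}

\begin{proof}
Eliminate the parts. In the first case, the entry $\lambda - \omega > 0$ remains.
In the second case, $\diag(1/a_j) + J$ remains. This matrix maps $a/(1+s)$ to
$\one$, and it is positive definite if all $a_j$ are positive. If exactly one
$a_j$ is negative, then it has at most one nonpositive eigenvalue. Its
determinant $(1+s)/\prod_j a_j$ is positive for $s < -1$, so it has none.
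\end{proof}

\subsection{The \texttt{TUNE} gadget}\label{sec:tune}

We call an interval \emph{tunable} if, given a rational $\omega$ in it and a
rational $\varepsilon > 0$, one can construct in polynomial time a gadget of gain
$O(1)$ whose weight is within $\varepsilon$ of $\omega$. We refer to it as a
\texttt{TUNE} gadget. A number is tunable if it lies in an open tunable interval.
A compact interval of tunable numbers is tunable, as it is covered by finitely
many such intervals. We show that every number in $(\beta, \lambda)$ is tunable.

\begin{lemma}\label{lem:tune-large}
For $\lambda \ge 7/3$, the interval $(\beta, \lambda)$ is tunable. The gadgets
have $O(1)$ ports, maximum degree $O(1)$, and gain at most a constant
$\theta < 1$.
\end{lemma}

\begin{proof}
The number $\beta + 1/\lambda$ decreases with $\lambda$ and equals
$(7 - \sqrt{13})/6 + 3/7 < 1$ for $\lambda = 7/3$. Fix a rational
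$\theta \in (\beta + 1/\lambda, 1)$. Given $\omega \in (\beta, \lambda)$, let
$j \ge 0$ be the least integer with $\omega' \defas \omega - j/\lambda \le \theta$.
Then $\omega' > \beta$ and $j \le \lambda^2$, and
$\omega'' \defas \varphi^{-1}(\omega') = \lambda - 1/\omega'$ lies in
$(\beta, \lambda)$ again. Let $H_0(\omega)$ be empty. For $L \ge 1$, let
$H_L(\omega)$ be the \texttt{SUM} of $j$ single ports and the \texttt{CLIQUE}
over $H_{L-1}(\omega'')$.

On $[0, \omega'']$, we have $\varphi \le \theta$ and
$0 < \varphi' = \varphi^2 \le \theta^2$. By induction, $H_L(\omega)$ is thus a
gadget of gain at most $\theta$ with weight in
$[\omega - \lambda\theta^{2L}, \omega]$. It has $O(L)$ vertices. Each step of the
recursion applies one of finitely many rational M\"obius maps to $\omega$, so
encoding lengths grow by $O(1)$ per step. It suffices to take
$L = O(\log(1/\varepsilon))$.
\end{proof}

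\begin{lemma}\label{lem:tune-small}
For $2 < \lambda < 7/3$, every number in $(\beta, \lambda)$ is tunable.
\end{lemma}

\begin{proof}
Let $s^* \defas \beta/(1-\beta)$. From $\lambda < 5/2$ we get $\beta > 1/2$ and
$s^* > 1$. From $r = (1-\beta)^2/\beta$ we get
\begin{equation}\label{eq:room}
    1/r - s^* = (s^*)^2 > s^* > 1.
\end{equation}

\emph{Total admittances above $s^*$.} A \texttt{CLIQUE} whose parts have positive
admittances with sum $s$ has itself the admittance
$\psi(s) \defas \bigl(r + \frac{1}{1+s}\bigr)^{-1}$. This includes the empty
gadget, for $s = 0$. On $[0, \infty)$, we have $0 < \psi' \le (1+r)^{-2}$,
$\psi(s^*) = s^*$, and $\psi(s) \to 1/r$ as $s \to \infty$. As $\psi(0) < 1$, we
can by~\eqref{eq:room} fix a rational $\theta \in (s^* + \psi(0), 1/r)$. Given
$s > s^*$, let $j \ge 0$ be the least integer with
$s' \defas s - j\psi(0) \le \theta$. Then $s' > s^*$, and
$s'' \defas \psi^{-1}(s')$ lies in $(s^*, \psi^{-1}(\theta)]$. Let $\Lambda_0(s)$
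be the empty list. For $L \ge 1$, let the list $\Lambda_L(s)$ consist of $j$
empty gadgets and the \texttt{CLIQUE} over $\Lambda_{L-1}(s'')$.

Let $s$ range over a bounded set. By induction, the members of $\Lambda_L(s)$
have positive admittance and gain at most one, and their total admittance is
within $O((1+r)^{-2L})$ of $s$. They have $O(L)$ vertices, and as in
Lemma~\ref{lem:tune-large} they are found in polynomial time. Taking the
\texttt{CLIQUE} over $\Lambda_L(s)$ shows that $s/(1+s)$ is tunable for every
$s > s^*$. These are the numbers in $(\beta, 1)$.

\emph{A seed.} We next find one gadget with weight in $(\lambda - 1, 1/\beta)$.
This interval is nonempty, since $1/\beta = \lambda - \beta$.
\begin{itemize}
    \item If $\lambda \le \lambda^*$, take the \texttt{SUM} of two single ports
    of rate $\delta'$. Its weight is $\lambda - 1/(\lambda-1)$, which is as
    required because $\beta < 1/(\lambda-1) < 1$.
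    \item If $\lambda^* < \lambda \le 2.07$, take the \texttt{SUM} of a single
    port and the \texttt{CLIQUE} over a single port. Its weight
    $1/\lambda + \lambda/(\lambda^2-1)$ decreases with $\lambda$ and exceeds
    $1.1 > \lambda - 1$. For $\lambda = \lambda^*$, we have $1/\beta = \sqrt\rho$
    and, using $\rho^3 = \rho + 1$, this expression equals
    $\sqrt\rho\,\bigl(\frac{1}{\rho+1} + \frac{\rho+1}{\rho^2+\rho+1}\bigr) = \sqrt\rho$.
    As $1/\beta$ increases with $\lambda$, the weight is below $1/\beta$ for
    $\lambda > \lambda^*$.
    \item If $2.07 < \lambda < 7/3$, then
    $1/\lambda < \sqrt{\lambda^2-4} = 1/\beta - \beta$ and
    $\lambda - 1 < 1 + 1/\lambda$. Hence $(\beta + 1/\lambda, 1 + 1/\lambda)$
    meets $(\lambda-1, 1/\beta)$. Take the \texttt{SUM} of a single port and a
    gadget of suitable weight in $(\beta, 1)$.
\end{itemize}

\emph{The number $1/\beta$.} The fixed points of $\varphi$ are $\beta$ and
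$1/\beta$. Between them, its iterates decrease to $\beta < \lambda - 1$. Apply
the one-part \texttt{CLIQUE} repeatedly to the seed, and let $H$ be the last
gadget whose weight $\omega$ exceeds $\lambda - 1$. Then
$\varphi(\omega) \le \lambda - 1$, which means $\omega \le \lambda - 1/(\lambda-1)$.
The admittance of $H$ is therefore some $a \le -1 - 1/r$. By~\eqref{eq:room}, the
number $s_0 \defas -1 - s^* - a$ exceeds $s^*$. For $s$ close to $s_0$ and $L$
large, Lemma~\ref{lem:clique} applies to the \texttt{CLIQUE} over $H$ and the
members of $\Lambda_L(s)$. Its gain is $O(1)$, and its weight converges
geometrically to $(a+s)/(1+a+s)$. This is a rational M\"obius function of $s$
whose value at $s_0$ is $(1+s^*)/s^* = 1/\beta$. Thus $1/\beta$ is tunable.

\emph{All other numbers.} If $\omega < \lambda$ is tunable, then so is
$\varphi(\omega)$, by Lemma~\ref{lem:clique}. For any $\omega \in (\beta, \lambda)$,
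the iterates of $\varphi^{-1}(\omega) = \lambda - 1/\omega$ stay in
$(\beta, \lambda)$ and converge to $1/\beta$. One of them is therefore tunable,
and so is $\omega$.
\end{proof}

\subsection{Simulation}

\begin{proposition}\label{prop:simulation}
There is a constant $\Gamma$ with the following property. Given a symmetric
rational $n \times n$ matrix $Q$ with $n \ge 4$ and a rational $\varepsilon > 0$,
one can construct in polynomial time a graph with an independent set $T$ of $n$
\emph{terminals} and a set $Y$ of further vertices such that
\begin{enumerate}
    \item $M_Y \succ 0$, and eliminating $Y$ gives $\Sigma = \eta Q'$ with
    $\eta > 0$, $\|Q' - Q\| \le \varepsilon$, and $\|\Sigma\| \le \varepsilon$;
    \item $\|\hat z_Y\|_\infty \le \Gamma \|z\|_\infty$ for all $z \in \R^T$.
\end{enumerate}
If $\lambda \ge 7/3$, then $\Gamma < 1$, and every degree differs from $0$ or
from $n$ by at most a constant.
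\end{proposition}

\begin{proof}
After scaling $Q$ and $\varepsilon$, we may assume that $|Q_{ij}| \le 1$. Let
$\mu \defas n - 1 + r$ and $\eta \defas \alpha/\mu^2$, where $\alpha > 0$ is a
small rational chosen at the end. Take terminals $T = [n]$, a vertex $p_{ij}$ for
every ordered pair $i \ne j$, and a vertex $h_{ij} = h_{ji}$ for every unordered
pair. Make each set $\{i\} \cup \{p_{ij} \mid j \ne i\}$ a clique and each set
$\{p_{ij}, p_{ji}, h_{ij}\}$ a triangle. Attach \texttt{TUNE} gadgets to all
$h_{ij}$ and all terminals such that, after their elimination, the diagonal entry
of $h_{ij}$ is $1/(1 - \zeta_{ij})$ and that of $i$ is $d_i$, where
\[
    |\zeta_{ij} - \alpha Q_{ij}| \le \alpha^2
    \qquad \text{and} \qquad
    \Bigl| d_i - \frac{n-1}{\mu} - \eta \Bigl(Q_{ii} - \sum_{j \ne i} Q_{ij}\Bigr) \Bigr| \le \alpha\eta.
\]
For $\alpha$ below a constant, these entries lie in a fixed compact subinterval
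of $(0, 1/\beta)$. The required weights then lie in a fixed compact subinterval
of $(\beta, \lambda)$, which is tunable by Lemmas~\ref{lem:tune-large}
and~\ref{lem:tune-small}.

Let $E$ be the adjacency matrix between the vertices $p_{ij}$ and the terminals,
so that $(Ez)_{ij} = z_i$ and $E^\top E = (n-1)I$. Once the gadgets and the
$h_{ij}$ are eliminated, the block of the $p_{ij}$ is $R + Z$. Here
$R \defas rI + EE^\top$, and $Z$ is block diagonal with the block $\zeta_{ij} J$
on each pair $\{p_{ij}, p_{ji}\}$. As $\|Z\| \le 4\alpha$, all eigenvalues of
$R + Z$ are at least $r/2$ for small $\alpha$. This shows $M_Y \succ 0$. From
$RE = \mu E$ we obtain
\begin{align}
    (R+Z)^{-1} E &= \frac{1}{\mu} \bigl(E - (R+Z)^{-1} Z E\bigr), \label{eq:response} \\
    \Sigma = \diag(d) - E^\top (R+Z)^{-1} E
    &= \diag(d) - \frac{n-1}{\mu} I + \frac{E^\top Z E}{\mu^2}
       - \frac{E^\top Z (R+Z)^{-1} Z E}{\mu^2}. \notag
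\end{align}
The matrix $E^\top Z E$ has the off-diagonal entries $\zeta_{ij}$ and the
diagonal entries $\sum_{j \ne i} \zeta_{ij}$. The last term has spectral norm
$O(n\alpha\eta)$. Hence every entry of $\Sigma/\eta - Q$ is $O(n\alpha)$. The
first claim follows when $\alpha$ is a small constant times
$\min\{\varepsilon, 1\}/n^2$.

Let now $\|z\|_\infty \le 1$. On the $p_{ij}$, the extension of $z$ is
$-(R+Z)^{-1} E z$. By~\eqref{eq:response} and $\|Ez\|_2 \le n$, these entries are
at most $(1 + O(n\alpha))/\mu \le 1/3 + O(\alpha)$ in absolute value. The entry
at $h_{ij}$ is $-(1 - \zeta_{ij})$ times the sum of two of them, so it is at most
$3/4$ in absolute value. On the gadgets, the entries are bounded by the gain. We
can thus take $\Gamma$ to be the maximum of $3/4$ and the bound on the gains. The
claims for $\lambda \ge 7/3$ follow from Lemma~\ref{lem:tune-large}.
\end{proof}

\section{Hardness of low rates}

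We begin with the upper bounds, which hold for all rates.

\begin{lemma}\label{lem:membership}
Finding a PNE is in \CLS, and finding a stable PNE is in \PLS.
\end{lemma}

\begin{proof}
The PNE are the KKT points of $f$ on the box $\prod_v [0, \delta_v k_v + 1]$,
since the derivative of $f$ in $x_v$ is positive at the upper bound. Finding an
exact KKT point of a quadratic program over a box is in \CLS~\cite{FGHS24}.

For \PLS, take the basic profiles as solutions, each encoded by its active set,
and start from zero. A basic profile that is not a PNE is improved by a best
response followed by Lemma~\ref{lem:round}. The potentials of basic profiles have
polynomial length, so scaling and rounding turns them into integral costs in the
same order.
\end{proof}

Both of our reductions start from the following problem.

\begin{definition}
An instance of \texttt{POSITIVE-LCP} is a symmetric nonnegative rational
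$n \times n$ matrix $Q$ with $n \ge 3$ and all $Q_{ii} \ge 1$, together with a
rational $\varepsilon \in (0, 1/10]$. A \emph{solution} is a vector $t \ge 0$
with $(Qt)_i \ge 1 - \varepsilon$ for all $i$ and $(Qt)_i \le 1 + \varepsilon$
whenever $t_i > 0$. It is \emph{stable} if
$\tau^\top Q \tau \ge -\varepsilon \|\tau\|_2^2$ for all $\tau$ whose support is
contained in that of $t$.
\end{definition}

\begin{lemma}\label{lem:source}
Finding a solution of \texttt{POSITIVE-LCP} is \CLS-hard, and finding a stable
solution is \PLS-hard.
\end{lemma}

\begin{proof}
Ghosh and Hollender~\cite{GH24} show that the following task is \CLS-complete:
given a symmetric matrix $Q$ and $\varepsilon_0 > 0$, find $x$ in the standard
simplex such that, for some $u \in \R$, we have $(Qx)_i \ge u - \varepsilon_0$
for all $i$ and $(Qx)_i \le u + \varepsilon_0$ whenever $x_i > 0$. Adding a
constant to all entries of $Q$ does not change this task, so let them lie in
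$[1, K]$. Set $\varepsilon \defas \min\{\varepsilon_0/(2K), 1/10\}$. A solution
$t$ satisfies $K\|t\|_1 \ge 1 - \varepsilon \ge 1/2$. Hence $x \defas t/\|t\|_1$
and $u \defas 1/\|t\|_1$ are as required.

For the second claim, consider a graph with nonnegative integral edge weights
$w_{uv}$ of total weight $W \ge 1$. Finding a cut whose weight cannot be
increased by moving one vertex is \PLS-complete~\cite{SY91}. Let
$\gamma \defas 1/(10W^2)$ and $\varepsilon \defas \gamma/10$. Index $Q$ by the
pairs $(u, j)$ of a vertex and a side $j \in \{0,1\}$. Its diagonal is one, its
entry for $(u,0)$ and $(u,1)$ is $1 + 2\varepsilon$, its entry for $(u,j)$ and
$(v,j)$ is $\gamma w_{uv}$, and all other entries are zero.

Let $t$ be a stable solution. Then $\|t\|_\infty \le 1 + \varepsilon \le 2$, so
$X_{u,j} \defas \gamma \sum_v w_{uv} t_{v,j} \le 2\gamma W < 1 - \varepsilon$.
Hence $t_{u,0}$ and $t_{u,1}$ are not both zero. They are not both positive
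either, because $\tau \defas e_{u,0} - e_{u,1}$ has
$\tau^\top Q \tau = -4\varepsilon$. Put $u$ on the side $j$ with $t_{u,j} > 0$.
Then $|t_{u,j} - 1| \le \varepsilon + 2\gamma W \le 3\gamma W$. The conditions
$t_{u,j} + X_{u,j} \le 1 + \varepsilon$ and
$(1 + 2\varepsilon) t_{u,j} + X_{u,1-j} \ge 1 - \varepsilon$ give
$X_{u,j} - X_{u,1-j} \le 6\varepsilon$. Moving $u$ therefore increases the weight
of the cut by at most $6\varepsilon/\gamma + 3\gamma W^2 = 9/10$. As the weights
are integral, the cut is locally optimal.
\end{proof}

\subsection{Reduction to inhomogeneous games}

We simulate $Q$ and choose thresholds such that all vertices in $Y$ are active in
every equilibrium. They then respond linearly, and the terminals play the game
given by the Schur complement. One additional terminal is deleted from the graph,
and its absence supplies the right-hand side.

\begin{theorem}\label{thm:hard}
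Let $\delta < 1/2$ be a positive rational. Let the set of rates be $\{\delta\}$
if $\delta < \delta^*$, and $\{\delta, \delta'\}$ with $\delta'$ as
in~\eqref{eq:second-rate} otherwise. Then finding a PNE is \CLS-complete, and
finding a stable PNE is \PLS-complete.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:membership} and~\ref{lem:source}, it suffices to reduce
\texttt{POSITIVE-LCP} to the game in such a way that every PNE yields a solution
and every stable PNE yields a stable solution. Given $(Q, \varepsilon)$, apply
Proposition~\ref{prop:simulation} with accuracy $\varepsilon/4$ to
$\bigl(\begin{smallmatrix} 0 & \one^\top \\ \one & Q \end{smallmatrix}\bigr)$.
This gives a graph $G$ with terminals $T = \{0, \dots, n\}$, matrix $M$, and
\[
    \Sigma = \eta \begin{pmatrix} * & c^\top \\ c & Q' \end{pmatrix},
    \qquad \|Q' - Q\| \le \varepsilon/4,
    \qquad \|c - \one\|_\infty \le \varepsilon/4.
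\]
Let $K$ be the least integer above $2n\Gamma$ such that all $K/\delta_v$ are
integral, and let $x^0 \defas K\one_Y + e_0$. The game is played on $G - 0$ with
thresholds $k_v \defas (Mx^0)_v$. These are polynomially bounded positive
integers.

Let $x$ be a PNE, set $x_0 \defas 0$, and let $t \defas (x_1, \dots, x_n)$. The
vector $x - x^0$ equals $(-1, t)$ on $T$. Let $w$ be its residual. For
$t' \in [0, 2n]^n$, adding the extension of $(-1, t')$ to $x^0$ gives a profile
that vanishes at $0$ and is positive on $Y$. As $Mx - k = M(x - x^0)$ outside of
$0$, \eqref{eq:vi} and~\eqref{eq:schur} yield
\begin{equation}\label{eq:reduced}
    \eta\, (t' - t)^\top (Q't - c) \ge w^\top M w \ge 0.
\end{equation}
For $t' = 0$, this implies
$(1 - \varepsilon/4)\|t\|_2^2 \le t^\top Q' t \le c^\top t
\le (1 + \varepsilon/4)\sqrt{n}\,\|t\|_2$, so $t \in [0, 2n]^n$. We may thus take
$t' = t$ in~\eqref{eq:reduced}, which gives $w = 0$. It follows that all of $Y$
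is active and that $(Mx - k)_i = \eta\,(Q't - c)_i$ for all $i \in [n]$.

Hence $Q't \ge c$, with equality wherever $t_i > 0$. At a largest entry of $t$,
this gives $(1 - \varepsilon/4)\|t\|_\infty \le 1 + \varepsilon/4$, so
$\|t\|_\infty \le 2$. The vectors $Qt - \one$ and $Q't - c$ therefore differ by
less than $\varepsilon$ in every entry, and $t$ is a solution.

Let finally $x$ be stable, and let the support of $\tau$ be contained in that of
$t$. The extension of $(0, \tau)$ is supported on active vertices, so
$\eta\,\tau^\top Q' \tau \ge 0$ by~\eqref{eq:schur}. Thus $t$ is stable.
\end{proof}

\subsection{Reduction to homogeneous games}

To remove the thresholds, we use two copies of the simulating graph. The two
copies of a vertex are joined to each other and to a private clique. The cliques
act only on the sum of the two copies, and we choose their sizes such that this
sum is almost constant in every equilibrium. The difference of the two copies
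then carries the simulation.

\begin{theorem}\label{thm:homogeneous}
For every positive rational $\delta \le 3/10$, finding a PNE of the homogeneous
game with rate $\delta$ is \CLS-complete, and finding a stable PNE is
\PLS-complete.
\end{theorem}

\begin{proof}
We again reduce from an instance $(Q, \varepsilon)$ of \texttt{POSITIVE-LCP}. In
this proof, we set $\lambda \defas 1/\delta - 1 \ge 7/3$ and use
Section~\ref{sec:simulation} with the rate $1/\lambda$. Extend $Q$ to a symmetric
matrix $\bar Q$ on $T = \{0, \dots, n\}$ by $\bar Q_{00} \defas 0$ and
$\bar Q_{i0} \defas 1 - \sum_{j=1}^n Q_{ij}$. Apply
Proposition~\ref{prop:simulation} to $\bar Q$ with an accuracy $\varepsilon'$
that is specified below. This gives a graph $G = (V,E)$ with matrix
$M = \lambda I + A$, with $\Sigma = \eta \bar Q'$, and with $\Gamma < 1$.

\emph{Construction.} Write $\lambda = p/q$ in lowest terms. All degrees of $G$
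lie in a set $\mathcal{D}$ of $O(1)$ nonnegative integers of size $O(n)$, which
does not depend on $\varepsilon'$. The product
$\Pi \defas \prod_{D \in \mathcal{D}} (p + qD)$ is coprime to $q$. Choose
$j \in \{p+1, \dots, p+q\}$ such that $N \defas j\Pi$ satisfies
$N \equiv p^2 \pmod q$. Then $N = n^{O(1)}$. For every $v \in V$, the integer
$N/(p + q\deg(v))$ exceeds $p$ and is congruent to $p$ modulo $q$. It thus equals
$p + q\ell_v$ for an integer $\ell_v \in [N]$. With $\kappa \defas pq/N$, we
obtain
\[
    b_v \defas \frac{\lambda}{\lambda + \ell_v} = \kappa\,(\lambda + \deg(v)),
\]
that is, $b = \kappa M\one$. For $B \defas \diag(b)$ and
$\xi \defas \kappa/(1 + 2\kappa)$, it follows that
\begin{equation}\label{eq:uniform}
    \xi\,(M + 2B)\one = b.
\end{equation}
Neither $\kappa$ nor $\xi$ depends on $\varepsilon'$. We can therefore set
\[
    \sigma \defas \min\Bigl\{\frac{1-\Gamma}{2},\; \frac{\varepsilon}{2\|\bar Q\|}\Bigr\}
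    \qquad \text{and} \qquad
    \varepsilon' \defas \min\Bigl\{\frac{\varepsilon}{4},\; \frac{\kappa\,\xi^2\sigma^2}{2(n+1)}\Bigr\} \le \kappa.
\]
Take two disjoint copies of $G$, with vertices $v^+$ and $v^-$. For every
$v \in V$, add a set $K_v$ of $\ell_v$ new vertices and make
$K_v \cup \{v^+, v^-\}$ a clique. Finally, delete $0^+$. The homogeneous game
with rate $\delta$ is played on this graph, which has polynomial size. We denote
its matrix by $M^*$.

\emph{Equilibrium conditions.} Let $x$ be a PNE, and let $x^+, x^- \in \R^V$ be
its values on the two copies, with $x^+_0 \defas 0$. Every $u \in K_v$ satisfies
$\lambda x_u = \max\{0, 1 - x^+_v - x^-_v - \sum_{u' \in K_v} x_{u'}\}$, so $x$ is
constant on $K_v$. This constant is positive because
$x^+_v + x^-_v \le 2\delta < 1$. The total production on $K_v$ is therefore
$(1 - b_v)(1 - x^+_v - x^-_v)$. Consequently, on the two copies, $M^*x - \one$
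equals
\[
    Mx^\pm + B(x^+ + x^-) - b.
\]
Define $s, a \in \R^V$ by $x^\pm = \xi\,(\one + s \pm a)$. By~\eqref{eq:uniform},
the above expression is $\xi\,((M + 2B)s \pm Ma)$. Call a pair $(s', a')$
\emph{feasible} if $|a'_v| \le 1 + s'_v$ for all $v \in V$ and
$a'_0 = -1 - s'_0$. These pairs describe the possible strategies on the two
copies, and in particular $(s,a)$ is feasible. For all feasible pairs,
\eqref{eq:vi} gives
\begin{equation}\label{eq:two-layers}
    (s' - s)^\top (M + 2B) s + (a' - a)^\top M a \ge 0.
\end{equation}

\emph{The sum is almost constant.} Let $s' = 0$, and let $a'$ be the extension of
$-e_0$. This pair is feasible since $\Gamma < 1$. From~\eqref{eq:two-layers},
\eqref{eq:schur}, and $\|a\|_\infty \le 1/\xi$, we get
\[
    s^\top (M + 2B) s \le (-e_0 - a_T)^\top \Sigma\, a_T
    \le 2(n+1)\,\varepsilon'/\xi^2 \le \kappa\sigma^2.
\]
On the other hand, $s^\top M s \ge -\varepsilon'\|s\|_2^2$ by~\eqref{eq:schur},
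and $b_v \ge \kappa \ge \varepsilon'$ for all $v$. The left-hand side is thus at
least $\kappa\|s\|_2^2$, so $\|s\|_\infty \le \sigma$.

\emph{The difference is a solution.} Let $z \in \R^T$ satisfy $z_0 = a_0$ and
$|z_i| \le 1 + s_i$ for all $i \in T$. Then
$\|\hat z_Y\|_\infty \le \Gamma(1 + \sigma) < 1 - \sigma$, so $(s, \hat z)$ is
feasible. With $w$ the residual of $a$, \eqref{eq:two-layers}
and~\eqref{eq:schur} yield
\begin{equation}\label{eq:box}
    \eta\,(z - a_T)^\top \bar Q' a_T \ge w^\top M w \ge 0.
\end{equation}
Taking $z = a_T$ shows that $w = 0$. Hence $a$ is the extension of $a_T$, and
both copies of $Y$ are active.

For $i \in [n]$, let $t_i \defas x^+_i/\xi = 1 + s_i + a_i \ge 0$. Then
$a_T = (-1, t - \one) - s_T$. By the choice of $\bar Q_{i0}$, entry $i \in [n]$
of $\bar Q\,(-1, t - \one)$ is $(Qt)_i - 1$. It follows that
\[
    \bigl|(\bar Q' a_T)_i - ((Qt)_i - 1)\bigr|
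    \le \varepsilon'\|a_T\|_\infty + \|\bar Q\|\,\sigma
    \le 2\varepsilon' + \varepsilon/2 \le \varepsilon.
\]
If $t_i > 0$, we may obtain $z$ from $a_T$ by slightly decreasing entry $i$, and
\eqref{eq:box} gives $(Qt)_i \le 1 + \varepsilon$. In particular,
$t_i \le 1 + \varepsilon < 2(1 + s_i)$ for all $i \in [n]$, which means that
$a_i < 1 + s_i$ and $x^-_i > 0$. We may thus also slightly increase any entry
$i \in [n]$, and \eqref{eq:box} gives $(Qt)_i \ge 1 - \varepsilon$. Hence $t$ is
a solution.

\emph{Stability.} Let $x$ be stable, let the support of $\tau$ be contained in
that of $t$, and let $d$ be the extension of $(0, \tau)$. Let $d^*$ equal $d$ on
the first copy, $-d$ on the second copy, and zero on all $K_v$. This vector is
supported on active vertices, so
\[
    0 \le (d^*)^\top M^* d^* = 2d^\top (M + I) d - 2d^\top d
    = 2\eta\,(0, \tau)^\top \bar Q' (0, \tau).
\]
As $\|\bar Q' - \bar Q\| \le \varepsilon$, the solution $t$ is stable.
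\end{proof}

The case $\delta = 1/4$ identifies a very restricted class of hard quadratic
programs:

\begin{corollary}
Given a graph $G = (V,E)$, it is \CLS-complete to find a KKT point for minimizing
$\sum_{v \in V} (2x_v^2 - x_v) + \sum_{\{u,v\} \in E} x_u x_v$ over $[0,1]^V$.
\end{corollary}

\section{Conclusions}

We determined how strong substitution has to be for equilibria of divisible
public goods games to be efficiently computable on all unweighted undirected
graphs. A lower bound of $1/2$ on the rates suffices, even for stable equilibria,
and no smaller bound does unless all of \CLS{} can be solved in polynomial time.
In contrast to the binary game, hardness needs neither edge weights nor
non-monotone responses. For rates up to $3/10$, it does not even need differences
between the players.

Three cases remain open. The first is a single rate in $(\delta^*, 1/2)$. Here
$-1/\delta$ is not a limit point of least eigenvalues of graphs~\cite{JP21}, so
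Proposition~\ref{prop:simulation} fails without the second rate, and a hardness
proof would need a different idea. The second is the homogeneous game with a rate
in $(3/10, 1/2)$. The third is that of rates in $[1/2, 1)$ with thresholds in
binary, for which the bound in the proof of Theorem~\ref{thm:easy} is only
pseudo-polynomial.

\end{document}
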